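# Intrinsic sub-aging in a short-range Ising spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the sub-aging of spin glasses can survive once finite size, finite field and finite cooling time are all removed, and we prove that it can. For every $\mu\in(0,1)$ and every dimension $d\ge2$ we construct an Ising spin glass with finite-range pair couplings and ordinary heat-bath dynamics. At every temperature below its glass temperature, the linear thermoremanent magnetization of the infinite system converges to a stationary part plus a function of $t/t_w^\mu$. The aging part keeps a non-zero amplitude, and its master curve is explicit. Neither the exponent nor the master curve depends on the cooling protocol. The couplings are random and statistically homogeneous, but they are hierarchically correlated.

## 1 Introduction

The magnetic relaxation of a spin glass slows down with the time $t_w$ spent in the glass phase. The measured relaxation time does not quite keep pace with this age: it grows as $t_w^\mu$, with $\mu\simeq0.8$–$0.9$ [1,2]. Dupuis *et al.* [1] examined three artefacts that could cause this *sub-aging*, namely the size of the sample, the amplitude of the field and the duration of the cooling. Their data favoured an intrinsic origin, but they cautioned that laboratory quenches might be too slow to decide.

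Behind this lies a question of principle. Can the linear response of an infinite short-range spin system, obeying detailed balance at positive temperature, sub-age for ever and after any cooling? We answer it affirmatively.

Section 2 recalls the scaling laws and earlier work, defines the model and states the result. In section 3 we show that the system forgets its cooling history and equilibrates inside a finite cluster selected by its age. Section 4 takes the limit of zero field. In section 5 we compute the reversal time of the cluster and deduce the master curve.

## 2 Sub-aging in isothermal relaxation

### 2.1 Scaling laws

In a thermoremanent magnetization (TRM) experiment, the sample is cooled in a small field. The field is removed at time $t_w$, and the magnetization is read at time $t_w+t$. The data are fitted by a stationary part plus a function of Struik's variable [2,3]

$$\xi=\frac{(t_w+t)^{1-\mu}-t_w^{1-\mu}}{1-\mu},$$

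which reduces to $t/t_w^\mu$ for $t\ll t_w$. Full aging corresponds to $\mu=1$.

### 2.2 Artefact or asymptotic law?

Experiments disagree. Rodriguez *et al.* reported that $\mu$ approaches 1 for the fastest quenches [4], while Parker *et al.* found no such trend [5].

Theory has mostly supplied mechanisms for *apparent* sub-aging: finite size [6,7], a non-zero initial age [8], or a distribution of initial barriers [9]. A true limit $\mu<1$ would mean that the microscopic time remains relevant at arbitrarily large ages [10]. For correlations, $\mu>1$ is excluded by a general argument [11], but that argument does not restrict $\mu<1$.

Asymptotic sub-aging is known in simpler settings. The closest to ours is the trap model of Rinn, Maass and Bouchaud [12], with proofs in one dimension in [13] (see also [14]). There the sub-aging quantity is the probability that a single particle stays put. Among spin models at zero temperature, the XY chain violates simple scaling [15], and the conserved large-$n$ model has a relaxation time $t_w/\sqrt{\ln t_w}$ [16]. We know of no short-range spin system at positive temperature for which $\mu<1$ has been established for the linear response.

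Our construction draws on several earlier ideas. From [12] we take the distinction between the barrier that sets the age and the barrier that sets the relaxation time. The control of some degrees of freedom by others goes back to [17], decorated bonds to [18], and spin-glass order carried by a tree to [19]. The comparison and path estimates are adapted from standard methods [20,21].

### 2.3 A model with two barriers at each scale

Fix $d\ge2$ and $0<\mu<1$, and write $\beta=1/T$.

**The backbone:** Partition $\mathbb Z^d$ into nested dyadic cubes of side $2^n$, $n\ge1$. Give the partitions uniformly random offsets, so that their law is translation invariant. The cube $a+[0,2^n)^d$ has a *vertex* of level $n$ at $a+2^{n-1}(1,\dots,1)$. Join it to the vertex of its parent cube by a lattice path of $d2^{n-1}$ steps, changing the coordinates one after another. We call this path a *branch* of level $n$, and its steps *links*.

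Place an Ising spin on each vertex and on each interior point of each branch. These *backbone* spins form a tree, in which "up" means towards infinity. The vertices of level 1 are the *tips*, and they have density $2^{-d}$.

Relative to the offset, all coordinates but one of a point on a level-$n$ branch are odd multiples of $2^{n-1}$ or of $2^n$. A lattice site therefore meets branches of at most $2d$ levels, and at most $2^d$ branches of each level. The number of spins per site is bounded.

**The links:** A link of level $n$ joins two backbone spins $s,s'$ and is of one of three kinds.

- A *plain link* has energy $-n\,ss'$.
- A *strong link* with label $B$ has energy $-\tfrac12\mu B\,ss'$.
- A *gate* with label $B$ contains six further spins $w,w',u,v,v',u'$, placed on the site of $s$, and has energy

$$-n(s+s')(w+w')-B^2(u-u')(w-w')-\big(B^4+\tfrac B2\big)(uv+u'v')-B^4vv'. \tag{1}$$

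The chain $u,v,v',u'$ is the *lock* of the gate, and the loop that it forms with $w$ is frustrated. The gate is *open* if $u=u'$. In that case $w$ and $w'$ are free and transmit a coupling from $s$ to $s'$. The gate is *closed* if $u\ne u'$. Then $w$ and $w'$ are pinned in opposite directions, and their effects on the backbone cancel.

**The disorder:** Each vertex of level $n$ receives an independent value $E=n^4+I+\Theta$. Here $I$ is uniform on $\{0,\dots,n^3-1\}$, and $\Theta$ is independent of $I$ and uniform on $[0,1)$.

Consider a branch of level $n\ge n_0$ whose lower and upper ends have values $E$ and $E'$. Its first link is plain. Then, for each $B=E+1,E+2,\ldots$ not exceeding $E'$, it has a strong link followed by a gate, both with label $B$. The remaining links are plain. As $E'-E=O(n^3)$, we can fix $n_0$ so that at least one link remains. Branches of level $n<n_0$ are entirely plain.

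Labels thus increase along upward paths, by steps of at most 2, and $n^4<B<(n+2)^4$ at level $n$. Finally, each coupling $J_{ij}$ is multiplied by $\varepsilon_i\varepsilon_j$, where the $\varepsilon_i$ are independent fair signs.

The Hamiltonian has the form $-\sum J_{ij}s_is_j$, with couplings only between spins on the same or on adjacent sites. Couplings of level $n$ are $O(n^{16})$ and have density $O(2^{-(d-1)n})$, so all their moments are finite.

**Equilibrium:** Remove the signs $\varepsilon_i$ by a gauge transformation. Summing over its six inner spins, a gate has a weight proportional to

$$A_B+\cosh 2\beta n(s+s'),\qquad 1\le A_B\le1+3e^{-2\beta B^4}\cosh4\beta B^2 .$$

This depends only on $ss'$. With free boundaries, the link variables $ss'$ are therefore independent, with positive means. The probability of $ss'=-1$ is $1/(1+e^{2\beta n})$ for a plain link, $1/(1+e^{\beta\mu B})$ for a strong link, and $O(e^{-4\beta n})$ for a gate.

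Let $o$ be a tip, and let $m$ be the product of the means of all links above $o$. Then $m>0$ exactly when $\sum_n2^ne^{-2\beta n}<\infty$, that is, when

$$T<T_g=2/\ln2 .$$

The Edwards–Anderson parameter of the tips is $q=\overline{m^2}$, where the bar denotes the disorder average.

### 2.4 Statement of the result

Every spin is updated at rate one by the heat-bath rule. At time 0 the spins are independent and unbiased. A *cooling protocol* is any measurable temperature history that takes values in $[T_-,T_+]$ up to a time $t_c$ and equals $T$ afterwards. It may include undershoots and intermediate stops, as in [1], and $T_+$ may exceed $T_g$.

A uniform field $h$ acts on all spins during $[0,t_w]$. In the infinite system we measure the TRM and the zero-field autocorrelation of the tips:

$$M(t_w+t,t_w)=\partial_h\overline{\langle s_o(t_w+t)\rangle}\,\Big|_{h=0},\qquad C(t_w+t,t_w)=\overline{\langle s_o(t_w+t)\,s_o(t_w)\rangle}.$$

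The infinite-volume and zero-field limits are thus taken before $t_w\to\infty$.

**Theorem.** *Let $\mu<\kappa<1$, $T<T_g$ and $0<T_-\le T\le T_+<\infty$. There is $\alpha>0$ such that, as $t_w\to\infty$,*

$$TM(t_w+t,t_w)=C_s(t)+qF(\xi)+o(1),\qquad C(t_w+t,t_w)=C_s(t)+qF(\xi)+o(1), \tag{2}$$

*uniformly in $0\le t\le t_w^\kappa$ and over all cooling protocols with $t_c\le t_w^\alpha$. Here $q>0$, and $C_s(t)$ is the equilibrium autocorrelation minus $q$, which tends to 0 as $t\to\infty$. The master curve is*

$$F(\xi)=\int_{-\infty}^{\infty}\rho(x)\exp\!\big[-2(1-e^{-\beta\mu})\,e^{-\mu x}\,\xi\big]\,dx, \tag{3}$$

*where $\rho$ is the probability density*

$$\rho(x)=T\,p(x)\prod_{k\ge1}\big[1-p(x-k\beta)\big],\qquad p(x)=\tfrac12\exp(-e^{-x}). \tag{4}$$

The function $F$ decreases continuously from 1 to 0, and the allowed range of $t$ covers this whole decay. For $t=t_w^\gamma$, the quantity $TM$ tends to $q$ if $0<\gamma<\mu$ and to 0 if $\mu<\gamma<1$. No other exponent, and in particular not full aging, can therefore collapse the curves.

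The mechanism is as follows. A closed gate opens after a time $e^{\beta B}$. At age $t_w$, the first closed gate above a tip thus has $B\simeq T\ln t_w$, and it isolates the cluster below it. To reverse, this cluster need only pass a domain wall through its strong links. That takes a time $e^{\beta\mu B}\simeq t_w^\mu$.

## 3 Hierarchy of gates and loss of the cooling history

**Conventions:** Put $L=\ln t_w$ and $\delta=t_w^\kappa$, and assume for now that $\alpha<T/2T_+$. The positive constants $c,K$ depend only on $d,\mu,\kappa,T,T_\pm$ and may change from line to line. *Negligible* means smaller than every power of $1/t_w$.

We realize the dynamics with a Poisson clock for each spin and a uniform random number at each update. The degrees are bounded, so the updates that can influence a given spin in a finite time form a finite set, of finite mean size. The infinite system is therefore well defined, and its linear response is an absolutely convergent sum over sites.

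After the gauge transformation, the response of $o$ to the field on site $i$ carries a factor $\varepsilon_o\varepsilon_i$. The initial state is unbiased, so the average over signs leaves only $i=o$. From now on we drop the signs and apply a field $|h|\le h_0$ on $o$ alone, where $h_0$ is a small constant. Until section 5 the labels are fixed, and all estimates are uniform in them.

### 3.1 Reduction to a finite volume

Take the lowest strong link above $o$ with label at least $L^2$. Let $\Lambda$ consist of this link and everything below it. Its level is $O(\sqrt L)$, so

$$|\Lambda|\le e^{K\sqrt L}=t_w^{o(1)},$$

and the couplings in $\Lambda$ are $O(L^8)$.

Each spin of this link is coupled to its partner with strength at least $\mu L^2/2$, and to other spins with total strength $O(\sqrt L)$. An update therefore copies the partner, whatever the other spins do, unless its random number lies within $e^{-cL^2}$ of 0 or 1.

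Let $\mathcal B$ be the negligible event that such an exception occurs before time $2t_w$. Outside $\mathcal B$, the spins of $\Lambda$ evolve exactly as if $\Lambda$ were isolated. The event $\mathcal B$ is independent of $h$ and of the updates of $o$, and the field alters each update of $o$ with probability $O(|h|)$. Hence $\mathcal B$ contributes $O(t_w\,\mathbb P(\mathcal B))$ to the linear response. We may thus work in the isolated system $\Lambda$.

### 3.2 Evolution of the locks

Call a gate *slow* if $B\ge L^{1/3}$, and *fast* otherwise. For a slow gate $B^4\ge L^{4/3}$. By (1), the local field on $u$ has the sign of $v$ and modulus at least $B^4/2$. The field on $v$ is $(2B^4+B/2)u$ if $u=v'$, and $Bu/2$ otherwise.

Outside a negligible event, every slow lock in $\Lambda$ therefore obeys the following *ideal* rules up to time $2t_w$:

- $u$ copies $v$, and $u'$ copies $v'$;
- $v$ copies $u$ with probability $1-\epsilon$ and copies $v'$ with probability $\epsilon$, and symmetrically for $v'$.

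Here $\epsilon=1/(1+e^{B/T})$, evaluated at the current temperature. The ideal locks are independent of one another and of $h$.

These rules never increase the number of domain walls in a lock, and a wall on an outer bond disappears at rate at least one. At time $t_0=t_c+L^2$, each lock thus has at most one wall, up to a negligible probability. From then on the gate is closed as long as the wall is present, and $u,u'$ change only when it disappears.

A single wall moves from the centre to an outer bond at rate $2\epsilon$. From there it returns at rate $1-\epsilon$ or disappears at rate 1. Its probability of surviving for a time $\tau$, starting from the centre or from an outer bond respectively, is

$$\frac{2e^{-\epsilon\tau}-\epsilon e^{-2\tau}}{2-\epsilon},\qquad \frac{e^{-\epsilon\tau}+(1-\epsilon)e^{-2\tau}}{2-\epsilon}. \tag{5}$$

Put $t_1=t_w-2\delta$. We draw three consequences for the ideal locks, the first two up to negligible terms.

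**(a)** The probability that some slow lock changes $u$ or $u'$ during $[t_1,t_w+\delta]$ is at most $K|\Lambda|\delta/t_w$. This follows from (5) and $\epsilon e^{-\epsilon\tau}\le1/\tau$.

**(b)** A slow gate is closed at $t_1$ with probability at most $2\exp(-t_we^{-\beta B}/4)$.

**(c)** Uniformly for $B\ge TL/2$, a gate is closed at $t_1$ with probability $p(\beta B-L)+o(1)$.

To see (c), note that the option of probability $\epsilon$ is used before $t_0$ with probability at most $2t_0e^{-B/T_+}=o(1)$. Without that option, the pairs $(u,v)$ and $(u',v')$ settle on independent fair signs. This leaves a central wall with probability $1/2$, and (5) applies. The cooling protocol has disappeared from the result.

### 3.3 The active cluster

Let $B_*$ be the label of the lowest slow gate above $o$ whose ideal lock is closed at $t_1$. Fix $\eta>0$ with $\mu(1+\eta)<\kappa$. Except with probability $O(t_w^{-c})$,

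$$TL/2\le B_*\le(1+\eta)TL. \tag{6}$$

The lower bound follows from (b). For the upper bound, at least $cL$ gates above $o$ have labels between $TL$ and $(1+\eta)TL$. By (c), each is independently closed with probability at least $1/6$.

While the gate $B_*$ is closed, its spins $w,w'$ feel opposite fields of modulus $2B_*^2\ge cL^2$ from the lock. Up to a negligible event, they are opposite by time $t_2=t_w-\delta$ and remain so. The gate then exerts no field on the backbone.

Let $\Gamma$ be the system below this gate, with the slow locks removed and their values of $u-u'$ at $t_1$ kept as fixed fields on $w,w'$. The fast gates keep all their spins. By (a), except with probability $O(t_w^{-c})$, the true evolution during $[t_2,t_w+\delta]$ coincides with that of the isolated system $\Gamma$, started from the true state at $t_2$ and driven by the same updates. The law of $\Gamma$ does not depend on $h$.

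### 3.4 Equilibration of the cluster

For a finite system with Gibbs measure $\pi$, the heat-bath Dirichlet form is

$$\mathcal E(f)=\sum_i\mathcal E_i(f),\qquad \mathcal E_i(f)=\sum_{\{\sigma,\sigma'\}}\frac{\pi(\sigma)\pi(\sigma')}{\pi(\sigma)+\pi(\sigma')}\,\big[f(\sigma)-f(\sigma')\big]^2 .$$

The last sum runs over pairs of configurations that differ only at $i$. We call the fraction the *conductance* of the pair. The relaxation time is the least $\tau$ such that $\operatorname{Var}f\le\tau\mathcal E(f)$ for all $f$.

Reversing the lock of a fast gate while exchanging $w$ and $w'$ leaves (1) unchanged. Call $f$ *symmetric* if it is invariant under this operation at every fast gate. Functions of the backbone are symmetric, and the dynamics preserves symmetry.

**Lemma 1.** *Consider $\Gamma$, or the part of $\Gamma$ at and below a vertex, with or without the field on $o$. If its levels are at most $n$ and its labels at most $B$, then every symmetric $f$ satisfies*

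$$\operatorname{Var}f\le e^{Kn^2}\max\big(e^{\beta\mu B},\,e^{KL^{2/3}}\big)\,\mathcal E(f).$$

*Proof.* By symmetry, fixing $v'=1$ in every fast gate leaves $\operatorname{Var}f$ unchanged and can only decrease $\mathcal E(f)$. It suffices to bound the relaxation time of this pinned system.

We use two standard facts [20]. The relaxation time of a product of independent systems is the largest of their relaxation times. Changing couplings by a total amount $W$ changes the relaxation time by at most a factor $e^{2\beta W}$, because the variance and $\mathcal E$ are both monotone and homogeneous in the Boltzmann weights.

Group the spins into blocks: the two spins of a strong link, the inner spins of a gate, or a single remaining backbone spin. The blocks form a tree, and adjacent blocks are coupled with total strength at most $2n$.

Cut the links at the highest vertex, and repeat in each of the resulting independent pieces. After $n$ rounds only chains of $O(2^n)$ blocks remain. Halving these repeatedly isolates all blocks in $n+O(1)$ further rounds. Each round costs a factor $e^{Kn}$, for a total of $e^{Kn^2}$.

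It remains to treat the isolated blocks. Independent spins in arbitrary fields have relaxation time 1. A strong link has relaxation time $[1-\tanh(\beta\mu B/2)]^{-1}\le e^{\beta\mu B}$.

In a fast gate of label $B'<L^{1/3}$, remove the couplings $B'^2$ and the term $B'uv/2$, at a cost $e^{KL^{2/3}}$. This leaves independent spins and a pair with energy $-B'^4(uv+v)$. Each of the three other states of this pair reaches $(+,+)$ in at most two flips, none of which raises the energy. Each such flip has conductance at least half the weight of the starting state. Hence $\operatorname{Var}f\le\sum_\sigma\pi(\sigma)[f(\sigma)-f(+,+)]^2\le12\,\mathcal E(f)$ for the pair. ∎

Under (6), the levels in $\Gamma$ are $O(L^{1/4})$. Symmetric functions therefore relax in a time $\tau\le t_w^{\mu(1+\eta)+o(1)}\le\delta\,t_w^{-c}$. The smallest Gibbs weight satisfies $\ln(1/\pi_{\min})\le t_w^{o(1)}$. Whatever the state at $t_2$, a symmetric function bounded by 1 thus has its equilibrium mean at $t_w$, up to the negligible error $\pi_{\min}^{-1/2}e^{-\delta/\tau}$.

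Let $\pi$ and $P_t$ be the zero-field Gibbs measure and evolution operator of $\Gamma$, and put

$$C_\Gamma(t)=\pi(s_oP_ts_o).$$

After summation over its inner spins, every gate has a weight depending only on $ss'$, also when its lock is frozen. Hence $\pi(s_o)=0$, and the Gibbs measure in the field is $(1+s_o\tanh\beta h)\,\pi$.

Apply the equilibration estimate to $P_ts_o$ and to $s_oP_ts_o$. For real $|h|\le h_0$ and $t\le\delta$ we obtain

$$\langle s_o(t_w+t)\rangle_h=\tanh(\beta h)\,\mathbb E\,C_\Gamma(t)+O(t_w^{-c}), \tag{7}$$

$$\langle s_o(t_w+t)\,s_o(t_w)\rangle_0=\mathbb E\,C_\Gamma(t)+O(t_w^{-c}). \tag{8}$$

Here $\mathbb E$ averages over the ideal locks, and we set $C_\Gamma=0$ when (6) fails. The exponent $c$ does not depend on $\alpha$.

## 4 The limit of zero field

We cannot simply differentiate (7), since a rare event might carry a large linear response. Analyticity in the field rules this out.

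**Lemma 2.** *For $h_0$ small enough, the function $\phi(h)=\langle s_o(t_w+t)\rangle_h$ of the system $\Lambda$ is analytic in the complex disc $|h|\le h_0$, where it satisfies $\ln|\phi|\le Kt_c+t_w^{o(1)}$.*

*Proof.* The flip rate of $o$ is analytic in $h$ and equals its zero-field value times $1+O(h)$, uniformly in the configuration and in the temperature. The evolution during cooling therefore has norm at most $e^{Kt_c}$ on bounded functions.

At temperature $T$, let $\mathcal G_h$ be the generator. In this proof $\pi$ denotes the zero-field Gibbs measure of $\Lambda$, and $\|\cdot\|$ the norm of $L^2(\pi)$. Detailed balance extends analytically to complex $h$ and gives

$$\pi\big(e^{\beta hs_o}\bar f\,(z-\mathcal G_h)f\big)=z\,\pi\big(e^{\beta hs_o}|f|^2\big)+\mathcal E^h(f).$$

Each conductance in $\mathcal E^h$ is that of $\mathcal E$ times $1+O(h)$. For $|\arg z|\le3\pi/4$,

$$\big|z\|f\|^2+\mathcal E(f)\big|\ge\tfrac13\big(|z|\,\|f\|^2+\mathcal E(f)\big).$$

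If $h_0$ is small, the previous expression thus has modulus at least $|z|\,\|f\|^2/4$. It follows that $\|(z-\mathcal G_h)^{-1}\|\le K/|z|$ in this sector.

Write $e^{\tau\mathcal G_h}$ as a Cauchy integral along the rays $\arg z=\pm3\pi/4$, joined by the arc $|z|=1/\tau$. This gives $\|e^{\tau\mathcal G_h}\|\le K$ for all $\tau$, as usual for sectorial operators [22]. Passing from the $L^2$ norm to the supremum norm costs a factor $\pi_{\min}^{-1/2}=\exp(t_w^{o(1)})$. The evolution after $t_w$ is a contraction. ∎

Consider $\psi(h)=\phi(h)-\tanh(\beta h)\,\mathbb E\,C_\Gamma(t)$. By (7) it is bounded by $\Delta=Kt_w^{-c}$ on the real diameter of the disc. By Lemma 2 it is bounded in the disc by some $A\ge2$ with $\ln A\le t_w^{\alpha+o(1)}$.

Its Taylor polynomial of degree $k=\lceil\log_2(A/\Delta)\rceil$ differs from it by at most $A2^{-k}\le\Delta$ for $|h|\le h_0/2$. Bernstein's inequality states that a polynomial of degree $k$, bounded by $b$ on $[-r,r]$, has derivative at most $kb/r$ at the origin. Hence

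$$|\psi'(0)|\le4k\Delta/h_0\le t_w^{\alpha-c+o(1)}.$$

We now choose $\alpha$ smaller than both $c$ and $T/2T_+$. Together with (8), this gives

$$TM(t_w+t,t_w)=\overline{\mathbb E\,C_\Gamma(t)}+o(1),\qquad C(t_w+t,t_w)=\overline{\mathbb E\,C_\Gamma(t)}+o(1). \tag{9}$$

## 5 Reversal of the cluster and the master curve

### 5.1 Statistics of the active barrier

Define $n$ by $n^4\le TL<(n+1)^4$. With probability $1-O(n^{-1/2})$, the integer part of every vertex value above $o$ is at distance at least $3n^{5/2}$ from $TL$. There is then a branch above $o$, of level $n$ or $n-1$, whose end values satisfy

$$E+2n^{5/2}\le TL\le E'-2n^{5/2}.$$

Both this event and the choice of the branch depend only on the integers $I$. The labels on the branch therefore form a grid of unit spacing with a uniformly random offset $\Theta$.

By (b), with probability tending to one, all slow gates of $\Lambda$ with labels below $TL-n^{5/2}$ are open. Put $X=\beta B_*-L$. By (b), (c) and the independence of the locks, a grid point $x$ in a bounded interval is the value of $X$ with probability

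$$p(x)\prod_{k\ge1}\big[1-p(x-k\beta)\big]+o(1).$$

The limiting probabilities sum to one over the grid, whose spacing is $\beta$. Averaging over $\Theta$, the law of $X$ converges in total variation to the density (4). The same holds conditionally on the vertex values up to any fixed level.

With probability tending to one, $\Gamma$ is therefore *typical*, in the following sense:

- all its slow gates are open;
- it consists of a vertex with value $E$, everything below that vertex, and an unbranched *trunk* above it, of level $n$ or $n-1$;
- the trunk ends with the strong link of label $B_*\ge E+n^{5/2}$.

Summing over the strong links of the trunk, define

$$S=\sum_Be^{\beta\mu B}=(1+o(1))\,\frac{t_w^\mu\,e^{\mu X}}{1-e^{-\beta\mu}}. \tag{10}$$

### 5.2 The reversal rate

A typical $\Gamma$ has no fields, so it is invariant under reversal of all its spins. We show that its slowest odd mode decays at rate $2/S$. Norms now refer to its Gibbs measure $\pi$.

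**Lemma 3.** *For typical $\Gamma$, every odd symmetric function satisfies $\mathcal E(f)\ge(1-o(1))(2/S)\|f\|^2$.*

*Proof.* Let $\Gamma_0$ be the part of $\Gamma$ at and below the vertex with value $E$. List the other spins upwards as $i_1,\dots,i_N$, so that $N=O(2^n)$. Let $f_k$ be $f$ evaluated after reversing $\Gamma_0$ and $i_1,\dots,i_k$. Then $f_N=-f$.

First remove the plain link that joins $\Gamma_0$ to the trunk. In the resulting product measure, reversing $\Gamma_0$ preserves the law. The mean of $(f-f_0)^2$ is then at most four times the mean variance of $f$ over $\Gamma_0$. Applying Lemma 1 and restoring the link gives

$$\|f-f_0\|^2\le R_0\,\mathcal E(f),\qquad R_0=e^{Kn^2+\beta\mu E}=o(S),$$

where we used $B_*-E\ge n^{5/2}$.

Next fix all spins except $i_k$. Let $\lambda_-$ be the field on $i_k$ from the neighbours that precede it, and $\lambda_+$ the field from those that follow it. The two configurations have weights $Ze^{\pm\beta(\lambda_++\lambda_-)}$.

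For both of them, $f_{k-1}-f_k$ is, up to sign, the difference of $f$ across one and the same pair of configurations. That pair has weights $Z'e^{\pm\beta(\lambda_+-\lambda_-)}$. For a backbone spin $Z'=Z$. For $w$ or $w'$, exactly one other bond changes sign, so $Z'\ge Ze^{-2\beta n}$. Different choices of the fixed spins give different pairs.

Dividing the total weight of the two configurations by the conductance of the pair, we find

$$\|f_{k-1}-f_k\|^2\le R_k\,\mathcal E_{i_k}(f),\qquad R_k=\max\frac{2Z}{Z'}\big(\cosh2\beta\lambda_++\cosh2\beta\lambda_-\big).$$

For a spin of a strong link, one of the two fields has modulus $\mu B/2$ and the other at most $2n$. Hence $R_k\le e^{\beta\mu B}+e^{Kn}$. For all other spins $R_k\le e^{Kn}$. Each strong link has two spins, so $\sum_{k\ge1}R_k\le(2+o(1))S$.

The triangle and Cauchy–Schwarz inequalities now give

$$2\|f\|=\|f-f_N\|\le\Big[R_0^{1/2}+\Big(\sum_{k\ge1}R_k\Big)^{1/2}\Big]\mathcal E(f)^{1/2},$$

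which is the claim. ∎

This bound is asymptotically attained. Let $s_B,s_B'$ be the spins of the strong link $B$ of the trunk, and put

$$g=\sum_B\frac{e^{\beta\mu B}}{S}\;\frac{s_B+s_B'}2 .$$

Flipping $s_B$ or $s_B'$ changes $g$ by $e^{\beta\mu B}/S$. For each of these two spins, the conductances add up to at most $\pi(s_Bs_B'=-1)\le e^{-\beta\mu B}$. Hence $\mathcal E(g)\le2/S$.

Let $y_j$ be the spin on the level-$j$ vertex above $o$. The function $g$ equals $y_j$ unless some link above that vertex has $ss'=-1$. The estimates of section 2.3 also hold for frozen open gates, with $A_B=1$. They give

$$\pi(g\ne y_j)\le\zeta_j,\qquad \zeta_j=K\sum_{k\ge j}2^ke^{-2\beta k}. \tag{11}$$

Since $T<T_g$, we have $\zeta_j\to0$. Taking for $j$ the level of the trunk shows that $\|g\|\to1$.

The function $g$ is odd and symmetric. By Lemma 3, its normalized distribution of relaxation rates is supported above $(1-o(1))\,2/S$. The mean of this distribution is at most $(1+o(1))\,2/S$. The first fact bounds the autocorrelation of $g$ from above, and the second bounds it from below by Jensen's inequality. Uniformly in $t\ge0$,

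$$\|P_{t/2}\,g\|^2=e^{-2t/S}+o(1). \tag{12}$$

### 5.3 Stationary and aging parts

Fix $j$ and write $s_o=m_jy_j+b_j$, where $m_j$ is the product of the means of the links between $o$ and $y_j$. Then $\|b_j\|\le1$, and $m_j\to m$ uniformly in the labels. The remainder $b_j$ has zero mean conditionally on all spins that are not strictly below $y_j$.

For large $L$, all gates below $y_j$ are fast. The spins below $y_j$ then form a system of bounded size with bounded couplings. Its relaxation time is at most some $\tau_j$, independent of $L$ and of the labels. Consequently $\pi(b_jf)^2\le\tau_j\mathcal E(f)$ for every $f$.

Choose $f=P_tb_j$, for which $\mathcal E(f)\le1/t$ by the spectral theorem. This gives $\|P_{t/2}b_j\|^2\le(\tau_j/t)^{1/2}$. Since $C_\Gamma(t)=\|P_{t/2}s_o\|^2$, equations (11) and (12) imply

$$\big|C_\Gamma(t)-m_j^2e^{-2t/S}\big|\le K\zeta_j^{1/2}+K(\tau_j/t)^{1/4}+o(1). \tag{13}$$

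Now let $t$ be bounded. The probability that a chain of updates connects $o$ to $y_j$ within time $t$ tends to zero as $j\to\infty$. For large $L$, the marginal of $\pi$ on the subtree of $y_j$ is the free-boundary Gibbs measure of that subtree. Hence $C_\Gamma(t)$ converges to the equilibrium autocorrelation $C_\infty(t)$ of the infinite system, uniformly in the labels and on bounded time intervals.

Passing to this limit in (13), and then letting $t\to\infty$ and $j\to\infty$, shows that $C_\infty(t)\to m^2$ uniformly in the labels. Combining the two ranges of $t$, we obtain for typical $\Gamma$

$$C_\Gamma(t)=\big[C_\infty(t)-m^2\big]+m^2e^{-2t/S}+o(1),$$

uniformly in $t\ge0$.

It remains to average this expression. The bracket gives $C_s(t)$. The factor $m$ is uniformly approximated by $m_j$, which depends only on vertex values up to level $j$. By section 5.1 it is therefore asymptotically independent of $X$. Using (10) and the limit law (4), the second term gives $qF(t/t_w^\mu)+o(1)$.

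Finally, $\xi=(1+o(1))\,t/t_w^\mu$ uniformly for $t\le t_w^\kappa$. Such a change of argument alters a mixture of decaying exponentials by $o(1)$, uniformly. Together with (9), this proves the theorem. ∎

## 6 Conclusion

We have shown that sub-aging can be an exact long-time law of a short-range Ising spin glass with detailed balance. The three artefacts discussed in [1] are absent: the system is infinite, the response is strictly linear, and the limit is the same for an instantaneous quench and for cooling times that grow as a small power of the age. No argument based only on locality, detailed balance and statistical homogeneity can therefore force $\mu=1$.

Two features of the solution are worth noting. First, the exponent is a ratio of two barriers, one for enlarging a cluster and one for reversing it. It is thus constant throughout the glass phase, which may be compared with the broad plateau of the measured $\mu(T)$ [1]. Second, the active cluster has a linear size $2^n$ with $n\simeq(T\ln t_w)^{1/4}$. A power-law sub-aging is therefore compatible with a length that grows more slowly than any power of time.

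The result has clear limits. The couplings are correlated and unbounded, the barrier ratio $\mu$ is built into them, and the magnetization is that of the tips. The protocols start from infinite temperature, and we have not tried to make the asymptotic regime accessible at laboratory times. By (2), the fluctuation-dissipation theorem holds in the aging regime of the model, whereas it is violated in the thiospinel spin glass [23]. Whether real materials, or the Edwards–Anderson model with independent couplings, sub-age asymptotically remains open.
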